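\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\n}{\mathbf{n}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{stR}{Statement (R)}
\newtheorem*{stS}{Statement (S)}

\title{Biaxial Rings and Split Cores in Landau--de Gennes Theory\\ by Local Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Tai and Yu deduced their theorems on biaxial--ring and split--core solutions from a published result on the limiting energy. We give a short proof of this deduction, with all its conclusions, under a weaker hypothesis and without obstacle problems. With no hypothesis, we show that at least one of the two theorems holds for each value of the parameter. We do not prove both unconditionally. This matters because, as we also show, the published result used by Tai and Yu conflicts with a recent preprint of Di Fratta, Slastikov and Zarnescu.
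\end{abstract}

\tableofcontents

\section{Introduction}

Landau--de Gennes (LdG) theory describes a nematic liquid crystal by a field $\mathscr{Q}$ of symmetric traceless $3\times3$ matrices. The material is isotropic where $\mathscr{Q}=0$ and biaxial where the three eigenvalues are distinct. Elsewhere it is positive or negative uniaxial, according to the sign of the simple eigenvalue. The director is a unit eigenvector for the largest eigenvalue, and disclinations are the places where it breaks down.

\subsection{Spherical droplet problem and earlier works}

The droplet problem at reduced temperature $-a^2$ is
\begin{equation}\label{LdG}
-\Delta\mathscr{Q}=a^2\mathscr{Q}+3\sqrt6\big(\mathscr{Q}^2-\tfrac13|\mathscr{Q}|^2\mathrm{I}\big)-2|\mathscr{Q}|^2\mathscr{Q}\ \text{ in }B_R,\qquad
\mathscr{Q}=\tfrac{\sqrt3}{2}aH_a\big(e_r\otimes e_r-\tfrac13\mathrm{I}\big)\ \text{ on }\p B_R,
\end{equation}
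where $H_a=(3+\sqrt{9+8a^2})/(2\sqrt2\,a)$. We fix $\mu=aR^2>0$ and take $a$ large.

Besides the radial hedgehog, two equilibria were predicted: the biaxial ring of Penzenstadler--Trebin \cite{PT} and the split core computed by Mkaddem--Gartland \cite{MG}. Yu \cite{Y} and Dipasquale--Millot--Pisante \cite{DMP} studied the axially symmetric problem at $a=\infty$. The closest work is that of Tai--Yu \cite{TY}, who pass from the results of \cite{Y} to finite $a$. Most of their proof is a regularity theory, uniform in $a$, for a vectorial Signorini problem.

\subsection{Axially symmetric formulation}

Let $(\rho,z,\theta)$ be cylindrical coordinates, $\phi$ the polar angle, $l_z$ the $z$--axis and $B=B_1$. For $u=u(\rho,z)\in\R^3$ put
\begin{align*}
Q[u]&=\tfrac{u_1}{2}(e_\rho\otimes e_\rho-e_\theta\otimes e_\theta)+\tfrac{\sqrt3u_2}{2}\big(e_z\otimes e_z-\tfrac13\mathrm{I}\big)+\tfrac{u_3}{2}(e_\rho\otimes e_z+e_z\otimes e_\rho),\\
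\mathscr{L}[u]&=(u_1\cos2\theta,\ u_1\sin2\theta,\ u_2,\ u_3\cos\theta,\ u_3\sin\theta).
\end{align*}
The vector $w=\mathscr{L}[u]$ lists the coordinates of $\sqrt2\,Q[u]$ in a fixed orthonormal basis. As in \cite{TY}, $w$ is \emph{$\mathscr{R}$--axially symmetric} if $u_1,u_2$ are even and $u_3$ is odd in $z$. The cubic form $S[w]=\frac4{\sqrt3}\operatorname{tr}Q^3$ on $\R^5$ satisfies $|S[w]|\le|w|^3/3$ and
\[
S[\mathscr{L}[u]]=-u_1^2u_2+\tfrac{\sqrt3}{2}u_1u_3^2+\tfrac13u_2^3+\tfrac12u_2u_3^2 .
\]
Writing $\mathscr{Q}(Rx)=aH_aQ[u](x)$, $k=\mu aH_a^2$ and $\nu=3\mu H_a/\sqrt2$, we turn \eqref{LdG} into
\begin{equation}\label{pde}
\Delta w=k(|w|^2-1)w+\nu\big(w-\nabla S[w]\big)\ \text{ in }B,\qquad w=h\ \text{ on }\p B.
\end{equation}
Here $h=\mathscr{L}\big[\big(\frac{\sqrt3}2\sin^2\phi,\ \frac32\cos^2\phi-\frac12,\ \sqrt3\sin\phi\cos\phi\big)\big]$ is the unit hedgehog. Our $w$ is that of \cite{TY} divided by $H_a$, which affects none of the conclusions. The energy is
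\[
E(w)=\int_Be(w),\qquad e(w)=|\nabla w|^2+F(w),\qquad F(w)=\tfrac k2(1-|w|^2)^2+\nu\big(|w|^2-2S[w]-\tfrac13\big).
\]
We allow $k=\infty$, meaning that $|w|=1$ is imposed and the first term of $F$ is dropped. The limiting energy $E_\infty$ of \cite{Y,TY} is the case $k=\infty$, $\nu=3\mu/\sqrt2$.

With $Z=u_1-\sqrt3u_2+2iu_3$, the eigenvalues of $Q[u]$ are
\begin{equation}\label{eig}
\lambda_1=-\tfrac12\big(u_1+\tfrac{u_2}{\sqrt3}\big),\qquad \lambda_2=-\tfrac12\lambda_1-\tfrac14|Z|,\qquad\lambda_3=-\tfrac12\lambda_1+\tfrac14|Z|.
\end{equation}
For $Z\neq0$, a unit eigenvector for $\lambda_3$ is
\[
\kappa(Z)=\cos\big(\tfrac12\arg Z\big)e_\rho+\sin\big(\tfrac12\arg Z\big)e_z,\qquad\arg Z\in[-\pi,\pi].
\]
For $Z<0$ we take $\arg Z=\pi$ above the plane $z=0$ and $-\pi$ below it. The half--angle formulas convert the expressions in $\kappa$ below into those printed in \cite{TY}.

\subsection{Main results}

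The next two statements are Theorems 1.2 and 1.4 of \cite{TY}.

\begin{stR}[\bf Biaxial ring]
There are $a_0>0$ and $\delta_0\in(0,\frac12)$ such that, for $a>a_0$, problem \eqref{pde} has an $\mathscr{R}$--axially symmetric solution with these properties.
\begin{enumerate}
\item[(1)] Its zeros lie on $l_z\setminus\{0\}$, and an even number of them have $0<z<1$.
\item[(2)] There are $x_a=(\rho_a,0)$ with $\delta_0<\rho_a<1-\delta_0$, and $\epsilon=\epsilon(a)>0$, such that $\lambda_1<0<\lambda_2=\lambda_3$ at $x_a$ and $\lambda_1<\lambda_2<\lambda_3$ for $0<|(\rho,z)-x_a|\le\epsilon$.
\item[(3)] On this punctured disk the director is $\kappa(Z)$.
\item[(4)] Let $0<r<\epsilon$. Along $x_a+r(\cos\varphi,\sin\varphi)$, $-\pi<\varphi<\pi$, the director moves continuously from $-e_z$ to $e_z$ and has positive $e_\rho$--component. It therefore turns by $\pi$.
\item[(5)] As $r\to0$, the director at that point tends to $e_\rho$ if $\varphi=0$, and to $\kappa(\varkappa_a\cos\varphi+2i\sin\varphi)$ if $0<|\varphi|<\pi$. Here $\varkappa_a=\big(\p_\rho(u_1-\sqrt3u_2)/\p_zu_3\big)(x_a)\ge0$. The one--sided values at $\varphi=\pm\pi$ are $\pm e_z$.
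\end{enumerate}
\end{stR}

For $z_a^\pm=\pm z_ae_z$ and $0<r_1<r/2$, the \emph{dumbbell} $D_{r,r_1}$ in the $(x_1,z)$--plane is the union of the closed disks of radius $r$ about $z_a^\pm$ and the rectangle $x_1^2\le r^2-(r-r_1)^2$, $|z|\le z_a-r+r_1$.

\begin{stS}[\bf Split core]
There are $a_0>0$ and $0<\epsilon_1<\epsilon/2$ such that, for $a>a_0$, problem \eqref{pde} has an $\mathscr{R}$--axially symmetric solution with these properties.
\begin{enumerate}
\item[(1)] Its zeros lie on $l_z\setminus\{0\}$, and an odd number of them have $0<z<1$. Let $z_a^+$ be the lowest of these.
\item[(2)] We have $\lambda_2<\lambda_1<\lambda_3$ on $D_{\epsilon,\epsilon_1}\setminus l_z$. On $l_z$ we have $\lambda_2<\lambda_1=\lambda_3$ for $|z|<z_a$, isotropy at $z_a^\pm$, and $\lambda_2=\lambda_1<\lambda_3$ for $z_a<|z|\le z_a+\epsilon$.
\item[(3)] On $D_{\epsilon,\epsilon_1}\setminus l_z$ the director is $\kappa(Z)$.
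\item[(4.1)] Let $D_{r,r_1}\subset D_{\epsilon,\epsilon_1}$. Down the right half of $\p D_{r,r_1}$, the director moves continuously from $e_z$, through $e_\rho$ at $z=0$, to $-e_z$. Off $l_z$ its $e_\rho$--component is positive.
\item[(4.2)] Along the open segment between $z_a^-$ and $z_a^+$, $\kappa(Z)=e_\rho$.
\item[(4.3)] With $\phi$ the polar angle about $z_a^\pm$,
\[
\lim_{(a^{-1},r)\to(0,0)}\big\|\kappa(Z)-\kappa\big(\mp\sqrt3\cos\phi\pm2i\sin\phi\big)\big\|_{L^\infty(\p B_r(z_a^\pm))}=0.
\]
\end{enumerate}
\end{stS}

Let $X$ be the set of $\mathscr{R}$--axially symmetric $w\in H^1(B;\R^5)$ with trace $h$. Put
\[
Y=\{w\in X:\ |w|\le1,\ u_1\ge0,\ zu_3\ge0\},\qquad Y_\infty=\{w\in Y:\ |w|=1\}.
\]

\begin{defn}
A nonempty $L^2$--compact set $K\subset Y_\infty$ is \emph{stable} if $E_\infty$ takes a constant value $m<24\pi$ on $K$, and $E_\infty>m$ at all other points of some $L^2$--neighborhood of $K$ in $Y_\infty$. A map has \emph{sign} $\pm$ if $\pm\int_{B_r}u_2>0$ for all small $r$. A set has sign $\pm$ if all its members do.
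\end{defn}

\begin{thm}\label{main}
Let $\mu>0$.
\begin{enumerate}
\item[(1)] If there is a stable set of sign $+$, then \textup{(R)} holds. If there is one of sign $-$, then \textup{(S)} holds.
\item[(2)] Minimizers of $E_\infty$ in $Y_\infty$ exist, and each has a sign. The set $M_\mu^\pm$ of those with sign $\pm$ is either empty or stable.
\end{enumerate}
In particular, for every $\mu>0$ at least one of \textup{(R)} and \textup{(S)} holds.
\end{thm}

The literature contains two assertions about which signs occur. Neither is used in proving Theorem \ref{main}.
\begin{enumerate}
\item[(Y)] \cite[Theorems 1.5--1.8]{Y}, quoted in \cite[Theorem 1.5]{TY}. \emph{Among the unit--length maps in $X$, $E_\infty$ has two global minimizers that are smooth at $0$, one with $u_2(0)=1$ and one with $u_2(0)=-1$.}
\item[(D)] \cite[Theorem A and the comparison argument of Section 4]{DSZ}, a computer--assisted preprint. \emph{The minimizers of $\int_B|\nabla w|^2$ among all maps in $H^1(B;\Sp^4)$ with trace $h$ are smooth, each is symmetric about some axis, and two with the same axis coincide.}
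\end{enumerate}

\begin{cor}\label{cor}
If \textup{(Y)} holds for a given $\mu$, then both \textup{(R)} and \textup{(S)} hold for that $\mu$. If \textup{(D)} holds, then for all small $\mu$ statement \textup{(R)} is true and \textup{(Y)} is false.
\end{cor}

\begin{rmk}[\bf What is not proved]\upshape
The first sentence of Corollary \ref{cor} gives the full result of \cite{TY} from the published input used there. By the second sentence, that input cannot be taken for granted, in \cite{TY} or here. The computations in \cite{MG} also describe the split core as metastable rather than minimizing. Theorem \ref{main}(1) allows for this, since a stable set need not minimize globally. However, we have not proved that stable sets of both signs exist. So this article falls short of an unconditional proof that (R) and (S) hold together.
\end{rmk}

\subsection{Main ideas and methodology}

\emph{Existence.} We minimize in an $L^2$--neighborhood of a stable set, following Kohn--Sternberg \cite{KS}. This constraint becomes inactive by $L^2$--convergence alone, whereas an obstacle requires uniform convergence. Proposition \ref{exist} thus replaces Sections 2--4 and Appendices A.1--A.2 of \cite{TY}.

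\emph{Zeros.} The components $u_1$ and $u_3$ solve almost the same linear equation, with centrifugal terms $4/\rho^2$ and $1/\rho^2$. Since $u_3>0$ in the upper half--ball, Picone's inequality forces $u_1=0$ in every blow--up there (Lemma \ref{picone}). Known results on $\R^3$--valued maps then identify the blow--ups at all scales.

The tangent maps themselves were found in \cite{Y,DMP}. The division of scales near a zero comes from \cite{MP,TY}, and the eigenvalue arguments of Sections 5--6 follow \cite{Y,TY}. Beyond standard elliptic theory, Theorem \ref{main} uses the following facts.
\begin{enumerate}
\item[(F1)] A weakly harmonic map $\Sp^2\to\Sp^4$ is smooth \cite{H}.
\item[(F2)] A harmonic map $\Sp^2\to\Sp^2$ is holomorphic or antiholomorphic. A harmonic map $\omega:\Sp^2\to\Sp^4$ with $\int|\nabla\omega|^2<24\pi$ takes values in a great $2$--sphere \cite{C,Ba}.
\item[(F3)] \cite{MP} Let $U:\R^3\to\R^3$ solve $\Delta U=(|U|^2-1)U$, with $R^{-1}\int_{B_R}|\nabla U|^2+\frac12(1-|U|^2)^2\to8\pi$ as $R\to\infty$. Then, up to a translation, $U(x)=f(|x|)\,Ox/|x|$ with $O$ orthogonal. The profile $f$ is a fixed increasing function with $f(0)=0$, $f'(0)>0$ and $f(\infty)=1$.
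\end{enumerate}

\subsection{Notations}

We write $B^+=B\cap\{z>0\}$, $\mathbf{e}_3=(0,0,1,0,0)$, $\Lambda_\pm=\mathscr{L}[(0,\pm\cos\phi,\sin\phi)]$ and
\[
V=k(1-|w|^2),\qquad\Theta(p,r)=\frac1r\int_{B\cap B_r(p)}e(w).
\]
Throughout, $\nu$ is bounded and $k\ge2\nu$. Since $t^2-\frac23t^3-\frac13\ge-\frac13(1-t^2)^2$, this gives $F\ge\frac k3(1-|w|^2)^2$. A rescaled map $w(p+r\,\cdot)$ has parameters $(kr^2,\nu r^2)$, and its $e$, $F$ and $V$ are computed with these. The symbol $\p_r$ is the radial derivative about the center in use. Note that $F(h)=0$ and $|\nabla h|^2=6/|x|^2$, so $E(h)=24\pi$.

\section*{Part I: Existence of $\mathscr{R}$--axially symmetric solutions}
\addcontentsline{toc}{section}{Part I: Existence of $\mathscr{R}$--axially symmetric solutions}

\section{Local minimizers and their blow--ups}

\subsection{Some preliminary results}

Define $\Pi:X\to Y$ by $u\mapsto(|u_1|,u_2,\operatorname{sgn}(z)|u_3|)/\max\{1,|u|\}$. It fixes $Y$, and it increases neither $L^2$--distances nor the Dirichlet energy. It does not increase $F$ either. Indeed, replacing $u_1$ by $|u_1|$ does not decrease $S$, and for $|\xi|=1\le t$ we have $\p_tF(t\xi)\ge2t(t-1)\big(k(t+1)-\nu\big)\ge0$.

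\begin{defn}
Let $w_n\in Y$ have parameters $k_n\to\infty$, all finite or all infinite, and bounded $\nu_n$. The sequence is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] for some $\delta>0$, each $w_n$ minimizes its energy in $\{v\in X:\|v-w_n\|_{L^2}\le\delta\}$;
\item[(A2)] $e(w_n)$ converges in $L^1(B)$ to a function $e_*$ with $\int_Be_*<24\pi$.
\end{enumerate}
A family $(w_a)$ is admissible if every sequence $a_n\to\infty$ has an admissible subsequence.
\end{defn}

The symmetry of $X$ is equivariance under the group $O(2)\times\mathbb{Z}_2$, which preserves the energy. Averaging test fields over this group shows that (A1) implies the full Euler--Lagrange equation. For finite or infinite $k$, that equation gives
\begin{equation}\label{wedge}
|\operatorname{div}(w\wedge\nabla w)|\le C\nu .
\end{equation}
For finite $k$, $w$ is a bounded solution of \eqref{pde}, so it is smooth on $\overline B$ and analytic in $B$. Off $l_z$,
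\begin{equation}\label{comp}
\begin{aligned}
-\Delta u_1+4\rho^{-2}u_1&=(V-\nu-2\nu u_2)u_1+\tfrac{\sqrt3}{2}\nu u_3^2,\\
-\Delta u_3+\rho^{-2}u_3&=(V-\nu+\sqrt3\nu u_1+\nu u_2)u_3 .
\end{aligned}
\end{equation}
The boundary values, the strong maximum principle and Hopf's lemma then give
\begin{equation}\label{pos}
u_1>0\text{ in }B\setminus l_z,\qquad u_3>0\text{ in }B^+\setminus l_z,\qquad\p_zu_3(\rho,0)>0\text{ for }0<\rho<1.
\end{equation}

Fix an admissible sequence. When $k_n=\infty$ we only use balls centered at $0$. By Lemma \ref{mono}, the density
\[
d(p)=\lim_{r\to0}\frac1r\int_{B\cap B_r(p)}e_*
\]
exists, and $d(0)<24\pi$. For finite $k_n$, Lemma \ref{eps} gives
\begin{equation}\label{reg}
d(p)=0\quad\Longrightarrow\quad\text{near $p$, the $w_n$ are uniformly Lipschitz and $|w_n|\to1$ uniformly.}
\end{equation}

Let $p_n\in l_z\cap\overline B$ tend to $p$. We call $v_n=w_n(p_n+r_n\,\cdot)$ a \emph{conical blow--up of density $d$} if
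\[
r_n\to0,\qquad k_nr_n^2\to\infty,\qquad\Theta_n(p_n,sr_n)\to d\ \text{ for every }s>0 .
\]
One with $p_n=p$ and $d=d(p)$ always exists: take $r_n\to0$ with $r_n\gg\|e(w_n)-e_*\|_{L^1}+k_n^{-1/2}$. By Lemma \ref{mono}, every conical blow--up satisfies
\begin{equation}\label{rad}
\int_{s<|x|<t}|\p_rv_n|^2\to0\qquad(0<s<t).
\end{equation}

\subsection{Strong convergence and the density at the origin}

The comparison map in the next proof is an axially symmetric form of that of Luckhaus \cite{L}; see also \cite{DMP}.

\begin{lem}\label{cone}
Let $v_n$ be a conical blow--up of density $d$, with either $p_n\equiv0$ or $p\in B^+$. Along a subsequence, $v_n\to\omega$ in $H^1_{\rm loc}(\R^3)$ and $F(v_n)\to0$ in $L^1_{\rm loc}(\R^3)$. The limit is $0$--homogeneous and restricts to a smooth harmonic map $\Sp^2\to\Sp^4$ with $\int_{\Sp^2}|\nabla\omega|^2=d$.
\end{lem}

\begin{proof}[\bf Proof]
Pass to a weak limit $\omega$. It has unit length, and it is $0$--homogeneous by \eqref{rad}. It is weakly harmonic by \eqref{wedge}, hence smooth on $\Sp^2$ by (F1). Since $\int_{B_s}e(v_n)\to sd$ and $\int_{B_s}|\nabla\omega|^2=s\int_{\Sp^2}|\nabla\omega|^2$, it suffices to prove $d\le\int_{\Sp^2}|\nabla\omega|^2$.

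By Fatou's lemma there are a radius, which we rescale to $1$, and a subsequence with $\int_{\Sp^2}e(v_n)\le M$ and $v_n\to\omega$ in $L^2(\Sp^2)$. Constants below may depend on $M$ and $\omega$. Fix a small $\tau>0$. Choose $\tau_n\in(\tau,2\tau)$ so that $F(v_n)\le C\tau^{-2}$ on the two circles $\phi=\tau_n$ and $\phi=\pi-\tau_n$ of $\Sp^2$. On the band between them $v_n\to\omega$ uniformly, because the profiles are bounded in $H^1(\tau,\pi-\tau)$.

Set $v=\omega$ on $B_{1-\tau}$. On the part of the shell $B_1\setminus B_{1-\tau}$ with $\tau_n\le\phi\le\pi-\tau_n$, set
\[
v=\big((1-t)|v_n|+t\big)\frac{(1-t)v_n+t\omega}{|(1-t)v_n+t\omega|},\qquad t=\frac{1-|x|}{\tau},
\]
with $v_n$ and $\omega$ evaluated at $x/|x|$. There $|v_n|\le|v|\le1$, $|\p_rv|\le C|v_n-\omega|/\tau$ and $|\nabla_{\rm tan}v|\le C(|\nabla v_n|+|\nabla\omega|)$. So this part has energy at most $C\tau+o(1)$.

Two nearly cylindrical cells of size comparable to $\tau$ remain, one at each pole. The surface energy of $v$ on the boundary of each is at most $C$. On the two caps this follows from the bound $M$. The lateral side has area $O(\tau^2)$, and on it $|\p_rv|^2$, $\rho^{-2}|\p_\theta v|^2$ and $F(v)$ are $O(\tau^{-2})$. Extend $v$ to each cell as a constant along the rays from its center, which lies on $l_z$. This costs at most $C\tau$.

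The map $v$ has the symmetries of $v_n$, equals $v_n$ on $\Sp^2$, and has unit length if $v_n$ does. Scale it back and insert it into $w_n$, together with its mirror image if $p\ne0$. The change tends to $0$ in $L^2(B)$, so (A1) gives $d\le\int_{\Sp^2}|\nabla\omega|^2+C\tau$. Let $\tau\to0$.
\end{proof}

\begin{lem}\label{origin}
Every admissible sequence has $d(0)=0$.
\end{lem}

\begin{proof}[\bf Proof]
Lemma \ref{cone} at $0$ gives a harmonic sphere $\omega$ of energy $d(0)<24\pi$. By (F2) it is a holomorphic or antiholomorphic map into a $2$--sphere. The $\mathscr{R}$--axial symmetry gives $\omega(-x)=\omega(x)$. So $\omega$ has degree zero and is constant.
\end{proof}

\section{Construction of the solutions}

\begin{prop}\label{exist}
If $K$ is a stable set of sign $\pm$, there is an admissible family $(w_a)$ of solutions of \eqref{pde} with $w_a(0)\to\pm\mathbf{e}_3$.
\end{prop}

\begin{proof}[\bf Proof]
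Let $\mathcal N=\{v\in X:\operatorname{dist}_{L^2}(v,K)\le2\delta\}$, with $\delta$ so small that $E_\infty>m$ on $(\mathcal N\cap Y_\infty)\setminus K$. The direct method gives a minimizer $w_a$ of $E$ in $\mathcal N$. Applying $\Pi$, we may take $w_a\in Y$. Comparison with a member of $K$ gives $\limsup_{a\to\infty}E(w_a)\le m$.

Any sequence $a_n\to\infty$ thus has a subsequence along which $w_{a_n}$ converges weakly in $H^1$ to some $w_*\in\mathcal N\cap Y_\infty$ with $E_\infty(w_*)\le m$. Hence $w_*\in K$ and no energy is lost. So the convergence is strong and $k(1-|w_{a_n}|^2)^2\to0$ in $L^1$, which gives (A2). Also $\operatorname{dist}_{L^2}(w_a,K)\to0$, which gives (A1) for large $a$. By Lemma \ref{origin} and \eqref{reg}, $w_{a_n}\to w_*$ uniformly near $0$. The value $w_*(0)$ is a unit multiple of $\mathbf{e}_3$, and the sign of $K$ determines which.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(2)]
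Here we allow $\mu\ge0$. Minimizers in $Y_\infty$ exist by the direct method. By means of $\Pi$, they minimize among all unit--length maps in $X$.

The minimum is less than $24\pi$ by the known instability of $h$ (see \cite{Y,DMP}), which we recall. For $\chi\in C_c^\infty(0,1)$, let $h_t$ be the normalization of $h+t\chi(|x|)\mathbf{e}_3$. The spherical means of $h_3^2$ and $|\nabla_{\Sp^2}h_3|^2$ are $\frac15$ and $\frac65$, so
\[
E_\infty(h_t)\le24\pi+\frac{16\pi}5t^2\int_0^1\big(r^2\chi'^2-3\chi^2+C\mu r^2\chi^2\big)dr+o(t^2).
\]
The sharp Hardy constant is $\frac14<3$. Hence the integral is negative for a suitable $\chi$ supported near $0$.

Now let $w_n$ be minimizers for parameters $\mu_n\to\mu$. As in the last proof, a subsequence converges strongly to a minimizer $w_*$ for $\mu$, and it is admissible with $k_n=\infty$. The mean of $w_n$ on $B_r$ has the form $b_n(r)\mathbf{e}_3$, and Poincar\'e's inequality gives $1-b_n(r)^2\le C\Theta_n(0,r)$. By Lemmas \ref{origin} and \ref{mono}, there is $r_0>0$ such that $|b_n|\ge\frac12$ on $(0,r_0]$ for large $n$. Each $b_n$ is continuous, and the means converge to those of $w_*$. Therefore
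\begin{equation}\label{sign}
\text{$w_*$ has a sign, and $w_n$ has the same sign for large $n$.}
\end{equation}
Constant sequences show that every minimizer has a sign. Taking $\mu_n=\mu$ shows that the disjoint sets $M_\mu^\pm$ are compact. Hence each of them, if nonempty, is stable.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor} from Theorem \ref{main}]
Applying $\Pi$ to the two maps in (Y) shows that both sets $M_\mu^\pm$ are nonempty. This proves the first assertion.

Under (D), the unique minimizer with axis $l_z$ is invariant under the reflections preserving $l_z$, so it lies in $X$. Thus every member of $M_0^\pm$ is an unrestricted minimizer and is smooth. Along $l_z$ it takes values in $\{\pm\mathbf{e}_3\}$, so it equals its boundary value $\mathbf{e}_3$. Hence $M_0^-=\emptyset$. By \eqref{sign}, $M_\mu^-=\emptyset$ for small $\mu$, and then $M_\mu^+\ne\emptyset$.
\end{proof}

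\section*{Part II: Structure of the disclinations}
\addcontentsline{toc}{section}{Part II: Structure of the disclinations}

It remains to prove Theorem \ref{main}(1). From now on $(w_a)$ is the family of Proposition \ref{exist}, and $(w_n)$ is an admissible sequence taken from it.

\section{Singularities and the profile near zeros}

\subsection{Location of singularities}

\begin{lem}\label{where}
If $p\in\overline B\setminus l_z$ or $p=\pm e_z$, then $d(p)=0$.
\end{lem}

\begin{proof}[\bf Proof]
Let $p\notin l_z$. By rotation invariance, $r^{-1}\int_{B\cap B_r(p)}e_*$ is at most $C(p)$ times the integral of $e_*$ over the solid torus swept out by $B_r(p)$. This tends to $0$ with $r$.

At $p=e_z$ we use a normal translation, in the spirit of Hardt--Lin \cite{HL}. Take a conical blow--up $v_n$ with $p_n=p$ and density $d=d(p)$. Along a subsequence, the measures $e(v_n)\,dx$ converge to a rotation invariant measure $\sigma$ on $\{z\le0\}$, with $\sigma(B_s)=sd$ for all $s$.

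Let $\zeta$ be a nonincreasing cutoff function equal to $1$ near $0$. Use $\xi=\zeta(|x-p|/r_n)e_z$ in \eqref{stress}. Since $e_z\cdot\n\ge\frac12$ near $p$, the boundary integrand \eqref{bdry} is bounded above by a constant. After rescaling,
\[
\int\zeta'(|x|)\Big(\frac z{|x|}\,e(v_n)-2\p_zv_n\cdot\p_rv_n\Big)\le Cr_n^2 .
\]
By \eqref{rad}, $\int|\zeta'(|x|)|\,\frac{|z|}{|x|}\,d\sigma=0$. So $\sigma$ is carried by the plane $z=0$.

Let $y\ne0$ lie in this plane. Rotation invariance gives
\[
\sigma(B_s(y))\le C(y)\,s\,\sigma\big(B_{|y|+s}\setminus B_{|y|-s}\big)=O(s^2).
\]
By Lemma \ref{eps}, $e(v_n)$ is then uniformly bounded near $y$, so the plane has no $\sigma$--mass near $y$. As $\sigma(\{0\})=0$, we get $\sigma=0$ and $d=0$.
\end{proof}

\subsection{Reduction to three components}

\begin{lem}\label{picone}
Let $p_n\in l_z$ tend to $p\in B^+$, and let $r_n\to0$. If $w_n(p_n+r_n\,\cdot)\to\mathscr{L}[\bar u]$ in $L^2_{\rm loc}(\R^3)$, then $\bar u_1=0$.
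\end{lem}

\begin{proof}[\bf Proof]
Write $w_n=\mathscr{L}[u]$. Let $\chi\in C_c^1(B^+\setminus l_z)$ and $\zeta=\chi u_1$. Test the first equation of \eqref{comp} with $\chi^2u_1$ and the second with $\zeta^2/u_3$. Since $\nabla u_3\cdot\nabla(\zeta^2/u_3)\le|\nabla\zeta|^2$, we obtain
\[
\int|\nabla\zeta|^2+\frac{4\zeta^2}{\rho^2}\le\int V\zeta^2+u_1^2|\nabla\chi|^2+C\nu\chi^2,\qquad
\int V\zeta^2\le\int|\nabla\zeta|^2+\frac{\zeta^2}{\rho^2}+C\nu\chi^2 .
\]
Add these, rescale and let $n\to\infty$. As $\rho\le|x|$,
\[
3\int\frac{\chi^2\bar u_1^2}{|x|^2}\le\int\bar u_1^2|\nabla\chi|^2\qquad\text{for all }\chi\in C_c^1(\R^3\setminus l_z).
\]
A line has zero capacity, so these $\chi$ are dense in $\dot H^1(\R^3)$. Both sides are continuous on that space, by $|\bar u_1|\le1$ and Hardy's inequality. Take $\chi=(1+|x|)^{-1}$. Since $|\nabla\chi|\le\chi/|x|$, this forces $\bar u_1=0$.
\end{proof}

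\begin{lem}\label{tangent}
Let $v_n$ be a conical blow--up of density $d>0$ with $p\in B^+$. Then $d=8\pi$, and a subsequence converges to $\Lambda_+$ or $\Lambda_-$ in $C^2_{\rm loc}(\R^3\setminus\{0\})$.
\end{lem}

\begin{proof}[\bf Proof]
Take $\omega$ from Lemma \ref{cone}. It is smooth away from $0$, so Lemma \ref{eps} gives $v_n\to\omega$ in $C^2_{\rm loc}$ and $F(v_n)\to0$ locally uniformly there. By Lemma \ref{picone}, $\omega$ takes values in $\Sp^2$. By (F2), axial symmetry and $u_3\ge0$, it has the form $s\mapsto cs$ or $s\mapsto1/(c\bar s)$ with $c>0$, in the coordinate $s=\tan(\phi/2)e^{i\theta}$. So $d=8\pi$.

Apply \eqref{stress} to $v_n$ on $B_1$ with $\xi=e_z$. In the limit we get $\int_{\Sp^2}|\nabla\omega|^2\cos\phi=0$, the balancing condition of \cite{BCL}. But $|\nabla\omega|^2=2c^2(1+|s|^2)^2/(1+c^2|s|^2)^2$ is strictly monotone in $\phi$ unless $c=1$. Hence $c=1$ and $\omega=\Lambda_\pm$.
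\end{proof}

\subsection{Asymptotic behavior near zeros}

\begin{prop}\label{profile}
For each $\gamma\in(0,\frac12)$ there are $r_\gamma,a_\gamma>0$ with the following property. If $a>a_\gamma$ and $p$ is a zero of $w_a$ in $\{z\ge0\}$, then $\overline{B_{r_\gamma}(p)}\subset B^+$, and for one $\Lambda\in\{\Lambda_+,\Lambda_-\}$,
\begin{equation}\label{close}
\bigg\|\frac{w_a(p+r\,\cdot)}{f(\sqrt k\,r)}-\Lambda\bigg\|_{C^2(\Sp^2)}<\gamma\qquad\text{for all }0<r\le r_\gamma .
\end{equation}
\end{prop}

\begin{proof}[\bf Proof]
Let $p_n\to p$ be zeros of $w_n$ in $\{z\ge0\}$. They lie on $l_z$ by \eqref{pos}, and $d(p)>0$ by \eqref{reg}. Lemmas \ref{origin}, \ref{where} and \ref{tangent} give $p\in B^+$ and $d(p)=8\pi$. This proves the inclusion.

For \eqref{close}, it suffices to show that for any $r_n\to0$, a subsequence of $w_n(p_n+r_n\,\cdot)/f(\sqrt{k_n}r_n)$ tends to $\Lambda_+$ or $\Lambda_-$ in $C^2(\Sp^2)$. Continuity in $r$ then makes $\Lambda$ independent of $r$. Note first that Lemma \ref{mono} and (A2) give
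\begin{equation}\label{upper}
\limsup_n\Theta_n(p_n,s_n)\le8\pi\qquad\text{whenever }s_n\to0.
\end{equation}

\textbf{Step 1. The core.} By elliptic estimates, a subsequence of $U_n=w_n(p_n+k_n^{-1/2}\,\cdot)$ converges in $C^2_{\rm loc}$ to a solution of $\Delta U=(|U|^2-1)U$ with $U(0)=0$. It is $\R^3$--valued by Lemma \ref{picone}. By Lemma \ref{mono} and \eqref{upper}, $R^{-1}\int_{B_R}e(U)$ increases to some $d\in(0,8\pi]$.

If $R_n\to\infty$ slowly enough, the radii $R_nk_n^{-1/2}$ define a conical blow--up of density $d$. So $d=8\pi$ by Lemma \ref{tangent}. Now (F3), axial symmetry and $u_3\ge0$ give $U=f(|x|)\Lambda_\pm$.

\textbf{Step 2. All scales.} We may assume $t_n=\sqrt{k_n}r_n\to t\in[0,\infty]$. If $t<\infty$, then $U_n(t_n\,\cdot)/f(t_n)\to\Lambda_\pm$ in $C^2(\Sp^2)$ by Step 1. For $t=0$ this uses Taylor's formula, $U_n(0)=0$ and $f'(0)>0$.

If $t=\infty$, Step 1 and Lemma \ref{mono} give $\liminf_n\Theta_n(p_n,sr_n)\ge8\pi$ for all $s>0$. With \eqref{upper}, the blow--up at scale $r_n$ is conical. Since $f(t_n)\to1$, Lemma \ref{tangent} completes the proof.
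\end{proof}

For large $a$, then, the zeros are finitely many and lie on $l_z\setminus\{0\}$. By \eqref{close}, $u_2$ changes sign along $l_z$ at each of them. Since $u_2=1$ at the north pole, the number of zeros with $0<z<1$ is even if $u_2(0)>0$ and odd if $u_2(0)<0$. This proves item (1) of both (R) and (S).

\section{Half--degree ring disclinations}

Suppose $w_a(0)\to\mathbf{e}_3$. On $z=0$ the function $A(\rho)=Z(\rho,0)$ is real, with $A(0)\to-\sqrt3$ and $A(1)=\sqrt3$. The density vanishes at the origin and on the equator of $\p B$. By \eqref{reg}, there is therefore a $\delta_0\in(0,\frac12)$ such that $A<0$ on $[0,\delta_0]$ and $A>0$ on $[1-\delta_0,1]$ for all large $a$. Being analytic, $A$ has an isolated zero $\rho_a\in(\delta_0,1-\delta_0)$ at which it passes from negative to positive.

At $x_a=(\rho_a,0)$, \eqref{eig} and \eqref{pos} give $\lambda_1=-\frac23u_1<0<\frac13u_1=\lambda_2=\lambda_3$. On a small punctured disk about $x_a$ we have $Z\ne0$, because $\operatorname{Im}Z$ has the sign of $z$ and $\rho_a$ is isolated. There $\lambda_1<\lambda_2$ by continuity, and $\lambda_2<\lambda_3$. This proves (2) and (3).

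On the circle in (4), $Z>0$ at $\varphi=0$ and $Z<0$ at $\varphi=\pm\pi$. Elsewhere $\operatorname{Im}Z$ has the sign of $\varphi$. So $\arg Z$ runs continuously from $-\pi$ to $\pi$ within $(-\pi,\pi)$, which is (4).

Finally, the parity in $z$ gives
\[
\lim_{r\to0}r^{-1}Z\big(x_a+r(\cos\varphi,\sin\varphi)\big)=A'(\rho_a)\cos\varphi+2i\,\p_zu_3(x_a)\sin\varphi .
\]
Since $A'(\rho_a)\ge0$ and $\p_zu_3(x_a)>0$, item (5) follows. This proves (R).

\section{Split cores and strength--one disclinations}

Suppose $w_a(0)\to-\mathbf{e}_3$. Then $u_2<0$ on $l_z$ between $z_a^-$ and $z_a^+$, so \eqref{close} holds at $z_a^+$ with $\Lambda=\Lambda_+$.

\subsection{Uniaxial and biaxial structure}

By \eqref{eig}, $4(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)=2u_1(u_1+\sqrt3u_2)-u_3^2$. So $\lambda_2<\lambda_1<\lambda_3$ is equivalent to
\begin{equation}\label{order}
2u_1(u_1+\sqrt3u_2)<u_3^2 .
\end{equation}

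\emph{The disks.} Let $\mathscr{L}[\tilde u]$ be the normalized map in \eqref{close}. Its first two components vanish at the poles of $\Sp^2$. So do their gradients, since these components are invariant under $\theta\mapsto\theta+\pi$. Its last two components also vanish at the poles. Taylor's formula and \eqref{close} therefore give
\[
|\tilde u_1|\le C\gamma\sin^2\phi,\qquad|\tilde u_3-\sin\phi|\le C\gamma\sin\phi,\qquad|\tilde u|\le2 .
\]
Fix $\gamma$ so small that these imply \eqref{order} for $0<\phi<\pi$, and put $\epsilon=r_\gamma$. By reflection, \eqref{order} holds off $l_z$ in both disks of radius $\epsilon$.

\emph{The neck.} We claim that there is $\rho_0>0$ such that, for large $a$,
\begin{equation}\label{neck}
u_1+\sqrt3u_2<0\qquad\text{for }\rho\le\rho_0,\ |z|\le z_a-\epsilon/2 .
\end{equation}
Otherwise it fails along an admissible sequence at points $y_n\to y\in l_z$, which we may take in $\{z\ge0\}$. For large $n$, $u_2<0$ on $l_z$ within distance $\epsilon/4$ of $y$. If $d(y)>0$, then $y\in B^+$, and Lemma \ref{tangent} makes $u_2$ positive at one of the points $y\pm r_ne_z$, which is impossible. So $d(y)=0$, and \eqref{reg} gives $w_n(y_n)\to-\mathbf{e}_3$. This contradicts the choice of $y_n$.

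Since $u_1>0$ off $l_z$, \eqref{neck} implies \eqref{order} there. Choose $\epsilon_1<\epsilon/2$ with $2\epsilon\epsilon_1\le\rho_0^2$. Then \eqref{order} holds on $D_{\epsilon,\epsilon_1}\setminus l_z$.

\emph{The axis.} Here $u=(0,u_2,0)$, with $u_2<0$ for $|z|<z_a$ and $u_2>0$ for $z_a<|z|\le z_a+\epsilon$. Substituting in \eqref{eig} completes the proof of (2) and (3).

\subsection{Variation of the director field}

Off $l_z$, $\operatorname{Im}Z$ has the sign of $z$. Where the dumbbell meets $z=0$, \eqref{neck} gives $u_2<0$, hence $Z>0$. On $l_z$ we have $Z=-\sqrt3u_2$, which is positive on the open core segment and negative just beyond its ends. These facts give (4.1) and (4.2).

On $\p B_r(z_a^+)$, Proposition \ref{profile} shows that $Z/f(\sqrt k\,r)\to-\sqrt3\cos\phi+2i\sin\phi$ uniformly as $(a^{-1},r)\to(0,0)$. Both functions take values in the closed upper half--plane, where $\arg$ is continuous away from $0$, and the limit has modulus at least $\sqrt3$. This gives (4.3) at $z_a^+$, and reflection gives it at $z_a^-$. This proves (S) and completes the proof of Theorem \ref{main}. \qed

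\appendix
\section{Appendix}

The two lemmas below are of a standard type; compare \cite{CS,BBH}. We prove them in the form used above.

\subsection{Monotonicity formula}

For a solution of \eqref{pde}, the tensor $T_{ij}=e(w)\delta_{ij}-2\p_iw\cdot\p_jw$ is divergence free. So for a vector field $\xi$ on a subdomain $\Omega\subset B$ with outer normal $\n$,
\begin{equation}\label{stress}
\int_\Omega T:\nabla\xi=\int_{\p\Omega}e(w)\,\xi\cdot\n-2\p_\n w\cdot\p_\xi w .
\end{equation}
On $\p B$ we have $F=0$, and unit tangential derivatives of $h$ have length $\sqrt3$. The boundary integrand there is at most
\begin{equation}\label{bdry}
\big(6-|\p_\n w|^2\big)\,\xi\cdot\n+2\sqrt3\,|\xi|\,|\p_\n w| .
\end{equation}

\begin{lem}\label{mono}
Let $w$ solve \eqref{pde}. For $p\in\overline B$ and $0<s<r\le1$,
\[
\Theta(p,s)+\int_{B\cap B_r(p)\setminus B_s(p)}\frac{|\p_rw|^2}{|x-p|}\le\Theta(p,r)+C_0r ,
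\]
where $C_0$ is an absolute constant. For $p=0$ the term $C_0r$ can be omitted, and the inequality then also holds for maps satisfying \textup{(A1)} with $k=\infty$.
\end{lem}

\begin{proof}[\bf Proof]
Take $\xi=x-p$ and $\Omega=B\cap B_r(p)$. On $\p B$ we have $|\xi|^2/2\le\xi\cdot\n\le2$, so \eqref{bdry} is at most $18$. Hence
\[
\int_\Omega\big(e(w)+2F(w)\big)\le r\int_{B\cap\p B_r(p)}\big(e(w)-2|\p_rw|^2\big)+C_0r^2,
\]
without the last term if $p=0$. Drop $F\ge0$, divide by $r^2$ and integrate. For $k=\infty$ and $p=0$, the same relation holds for almost every $r$, because radial changes of variable preserve $X$ and the unit length.
\end{proof}

\subsection{Small--energy estimate}

\begin{lem}\label{eps}
There are $\eta,C>0$, depending only on a bound for $\nu$, with the following property. Let $w$ solve \eqref{pde} with $|w|\le1$. If $p\in\overline B$, $r\le\eta$ and $\Theta(p,r)\le\eta$, then $r^2(e(w)+V)\le C$ on $B\cap B_{r/8}(p)$. If also $B_r(p)\subset B$, then $\|w(p+r\,\cdot)\|_{C^{2,1/2}(B_{1/8})}\le C$.
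\end{lem}

\begin{proof}[\bf Proof]
\textbf{Step 1.} Let $v=w(q+s\,\cdot)$ with $q\in\overline B$, $s\le1$ and $\Theta(q,s)\le1$. Write $\Omega$ for its domain and $k,\nu,V$ for its own parameters and potential. Assume $|\nabla v|\le2$ on $\Omega\cap B_1$. We claim that $V$ and the $C^{1,1/2}$--norm of $v$ are bounded on $\Omega\cap B_{1/2}$, and that the $C^{2,1/2}$--norm is too if $B_1\subset\Omega$.

For bounded $k$ this is standard elliptic theory. For large $k$, the bounds on the energy and the gradient give $|v|\ge\frac12$ on $\Omega\cap B_{9/10}$. By \eqref{pde},
\[
LV:=-\tfrac1{2k}\Delta V+|v|^2V=|\nabla v|^2+\nu\big(|v|^2-3S[v]\big).
\]
The function $\sum_j\cosh\big(\frac12\sqrt k(x_j-y_j)\big)$ is a supersolution for $L$. So if $B_\tau(y)\subset B_{9/10}$ and $\psi$ vanishes on $\p\Omega\cap B_\tau(y)$, the maximum principle on $\Omega\cap B_\tau(y)$ gives
\begin{equation}\label{barrier}
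|\psi(y)|\le4\sup|L\psi|+6e^{-\tau\sqrt k/4}\sup|\psi| .
\end{equation}
Since $0\le V\le k$ and $V=0$ on $\p\Omega$, this bounds $V$ on $\Omega\cap B_{4/5}$. Then $\Delta v$ is bounded, and $W^{2,p}$--estimates up to the boundary bound $v$ in $C^{1,1/2}(\Omega\cap B_{3/4})$.

If $B_1\subset\Omega$, apply \eqref{barrier} to $\psi=V(\cdot+b)-V$ for small $b\in\R^3$. Here $|L\psi|\le C|b|^{1/2}$ and $|\psi|\le4k|b|$. So $V$ is bounded in $C^{1/2}(B_{2/3})$, and Schauder estimates finish the claim.

\textbf{Step 2.} By Lemma \ref{mono}, $\Theta(q,s)\le C\eta$ whenever $q\in\overline B$, $|q-p|\le r/2$ and $s\le r/2$. Among these $q$, take one maximizing $(r/2-|q-p|)|\nabla w(q)|$.

Suppose the maximum exceeds $2$, and put $s=1/|\nabla w(q)|$. Then $v=w(q+s\,\cdot)$ satisfies the assumptions of Step 1 and $|\nabla v(0)|=1$. The $C^{1,1/2}$--bound gives $\Theta(q,s)\ge c>0$, which is false for small $\eta$. Hence $|\nabla w|\le8/r$ on $B\cap B_{r/4}(p)$. Apply Step 1 with $q=p$ and $s=r/4$, and note that $F\le\frac12V+C\nu$.
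\end{proof}

\end{document}
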